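\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{hyp}[definition]{Hypothesis}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\diam}{diam}

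\title[Isolation of parabolic points]{On the isolation of parabolic points of polynomials and power series over ultrametric fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the periodic points near a parabolic point of an analytic map over an ultrametric field of characteristic $p$. Lindahl and Rivera-Letelier conjectured that such a point is isolated among periodic points unless an iterate of the map is the identity, and this is known when the ramification numbers are as small as possible. We prove the conjecture for all polynomials of degree at most $p$, and for all power series whose upper ramification numbers satisfy $u_n\le pu_{n-1}$ for large $n$. The latter condition is exact: every other sequence of ramification numbers belongs to a series for which isolation fails. Without any hypothesis, we show that non-parabolic periodic points never accumulate at a parabolic point. The proofs use compatible systems of integral parameters in $\Zp$-extensions of local fields. Our results extend those of Lindahl, Nordqvist and Rivera-Letelier.
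\end{abstract}

\maketitle

\section{Introduction}

A basic question in local dynamics is whether an indifferent fixed point can be approached by other periodic points. For complex quadratic polynomials, Yoccoz \cite{Yoc95} showed that an irrationally indifferent fixed point is either linearizable or approached by small cycles. Over an ultrametric field of characteristic zero, an indifferent fixed point of a map of infinite order is always isolated among periodic points. This follows from the linearization theorem of Herman and Yoccoz \cite{HY83} if the multiplier is not a root of unity. For \emph{parabolic} points, whose multiplier is a root of unity, see Lubin \cite{Lub94}, Rivera-Letelier \cite{RL03} and the discussion in \cite[\S1]{LRL16b}.

In positive characteristic, linearization may fail even for quadratic polynomials \cite{Lin04}. Lindahl and Rivera-Letelier proved that irrationally indifferent points are isolated nonetheless \cite[Corollary 1.1]{LRL16a}. They conjectured that a parabolic point is also isolated, unless an iterate of the map is the identity near it \cite[Conjecture 1.2]{LRL16a}.

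The conjecture was proved for minimally ramified series in \cite{LRL16b}. Lindahl and Nordqvist \cite{LN18} treated $2$-ramified series. Nordqvist and Rivera-Letelier \cite{NRL20} treated generic fixed points of multiplicity at most $p$, and Nordqvist \cite{Nor21} obtained a corresponding result for larger multiplicities. Each of these results requires the ramification numbers of the iterates to be the least possible for the given multiplier and multiplicity, and rests on a calculation of the first terms of the iterates.

The aim of this article is to determine all sequences of ramification numbers that force isolation, and to prove the conjecture for polynomials of small degree with no assumption on ramification.

\subsection{Statement of the main theorems}
Let $p$ be any prime. Let $K$ be a field of characteristic $p$, complete for a non-trivial real valuation $v$, with ring of integers $\cO$. Let $C$ be the completion of an algebraic closure of $K$, with ring of integers $\cO_C$ and maximal ideal $\fm_C$. Periodic points are taken in $C$, and we call one \emph{isolated} if it is isolated in the set of periodic points. The $n$-th iterate of a map $f$ is written $f^n$.

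A \emph{parabolic series} is a series $f(z)=\lambda z+\cdots\in\cO[[z]]$ such that $\lambda$ is a root of unity and no iterate of $f$ is the identity. After iterating, translating and rescaling, the conjecture becomes the assertion that $0$ is isolated for every such $f$. Let $q$ be the order of $\lambda$. The lower and upper ramification numbers of $f$ are
\begin{equation}\label{eq:iu}
i_n=\ord_z\bigl(f^{qp^n}(z)-z\bigr)-1,\qquad u_0=i_0,\qquad u_n=u_{n-1}+\frac{i_n-i_{n-1}}{p^n}.
\end{equation}
The $u_n$ are integers by Sen's theorem \cite{Sen69}. We consider the following condition.

\begin{hyp}\label{hyp}
We have $u_n\le pu_{n-1}$ for $n\gg0$.
\end{hyp}

\begin{thmx}\label{thmA}
Let $f\in\cO[[z]]$ be a parabolic series.
\begin{enumerate}[label=(\roman*)]
\item If Hypothesis \ref{hyp} holds, then $0$ is isolated.
\item If $0$ is not isolated, then every periodic point of $f$ in $\fm_C$ is parabolic.
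\item If Hypothesis \ref{hyp} fails, there is a parabolic series in $\cO[[z]]$, with the same multiplier and the same ramification numbers as $f$, for which $0$ is not isolated.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{thmB}
Let $f\in K[z]$ have degree $d\ge2$. Suppose that $d\le p$, or that $f$ is a composition of polynomials of degree less than $p$. Then every parabolic periodic point of $f$ is isolated.
\end{thmx}

Theorem \ref{thmA}(i) contains the isolation theorems of \cite{LRL16b,LN18,NRL20,Nor21}, in all of which $i_n=O(p^n)$. In fact Hypothesis \ref{hyp} holds as soon as $\liminf i_n/p^{2n}=0$ (see Lemma \ref{lem:types}). By parts (i) and (iii), the conjecture holds for all series with given ramification numbers if and only if these numbers satisfy Hypothesis \ref{hyp}. In particular, it cannot hold for power series without some restriction. Part (ii) gives the statement that survives in general.

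\begin{remark}
Hypothesis \ref{hyp} is not a condition on the order of growth of $i_n$. The sequences $u_n=p^n$ and $u_n=1+p+\dots+p^n$ both occur (Theorem \ref{thm:construction}), and both give $i_n\asymp p^{2n}$. The first forces isolation and the second does not.
\end{remark}

\begin{remark}
We use the theorem of Wintenberger \cite{Win04} that attaches to $f$ a $\Zp$-extension of a local field with residue field $C$. That theorem takes no account of the valuation of $C$. Our main observation is that, when the local field has characteristic $p$, the extension is defined over $\cO_C$ and so gives a tower of cyclic covers of discs. The periodic points of $f$ are then controlled by the variation of the conductor with the radius. Conductor functions of this kind were studied by Huber \cite{Hub01}. The idea of trading large conductors for extra branch points, which underlies part (iii), appears for finite cyclic covers in the work of Pop \cite{Pop14}.
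\end{remark}

\subsection{Organization}
In Section \ref{sec:ASW}, we prove Schmid's conductor formula for a class of valued fields that includes the fields of functions on circles of irrational radius. In Section \ref{sec:construction}, we construct integral parameters in explicit $\Zp$-extensions, and obtain series with prescribed ramification and prescribed periodic points. Section \ref{sec:approx} goes the other way and approximates a given series by series of finite order. Theorem \ref{thmA} is proved in Section \ref{sec:proofA}, and Theorem \ref{thmB} is deduced from it in Section \ref{sec:proofB}. Appendix \ref{app} states the results on fields of norms that we use.

\subsection{Outlook}
Our method does not decide the conjecture for polynomials of arbitrary degree or for rational maps. By Theorem \ref{thmA}(ii), it holds for every rational map with finitely many parabolic cycles. This finiteness fails for $z+tz^p+z^{2p}$, all of whose periodic points are parabolic, so such maps need another argument. It would be useful to classify the rational maps in characteristic $p$ that have infinitely many parabolic cycles.

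\section{Artin--Schreier--Witt towers over Laurent fields}\label{sec:ASW}

In this section, $v$ denotes either the given valuation of $C$ or the trivial one. Let $r>0$ be a real number outside the divisible group $v(C^\times)$.

\begin{definition}
The \emph{Laurent field} with parameter $x$ of valuation $r$ consists of the series $h=\sum_{a\in\ZZ}c_ax^a$ over $C$ with $v(c_a)+ar\to\infty$ as $|a|\to\infty$. We put $v(h)=\min_a(v(c_a)+ar)$. For $h\ne0$ the minimum is attained at a unique $a$, and we call $h$ \emph{reduced} if this $a$ is prime to $p$.
\end{definition}

This is a complete valued field, equal to $C((x))$ if $v$ is trivial on $C$. Its value group is $\Gamma=v(C^\times)\oplus\ZZ r$, and $h$ is reduced if and only if $v(h)\notin p\Gamma$. The derivation $\partial=x\,d/dx$ satisfies $v(\partial h)\ge v(h)$, with equality if $h$ is reduced.

Let $L_0\subset L_1\subset\cdots$ be the layers of a $\Zp$-extension, where $L_n$ is a Laurent field with parameter $x_n$ of valuation $r/p^n$. Write $\Gamma_n$ and $\partial_n$ for its value group and derivation, and let $\gamma$ be a topological generator of the Galois group. Put
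\begin{equation}\label{eq:jU}
j_n=v\left(\frac{\gamma^{p^n}x_{n+1}}{x_{n+1}}-1\right)>0,\qquad U_n=pj_n+(p-1)\sum_{k<n}j_k.
\end{equation}
If $v$ is trivial on $C$ and $r=1$, then $p^{n+1}j_n$ and $U_n$ are the lower and upper ramification numbers of the tower. We also put
\[
\rho_n=\frac{\partial_{n+1}x_n}{x_n},\qquad D_n=\rho_0\cdots\rho_{n-1},
\]
so that $\partial_{n+1}=\rho_n\partial_n$ on $L_n$ and $\partial_n=D_n\partial_0$ on $L_0$.

By Artin--Schreier--Witt theory, $L_n=L_0(y_0,\dots,y_{n-1})$, where the Witt vector $y$ satisfies $\Fr(y)-y=g$ for some $g\in W(L_0)$. The element $h_n=y_n^p-y_n$ is a polynomial in $g_0,\dots,g_n,y_0,\dots,y_{n-1}$. For any derivation $\partial$, the map $a\mapsto\sum_{k\le n}a_k^{p^{n-k}-1}\partial a_k$ is additive on Witt vectors \cite[\S7]{Ser58}, and it kills $\Fr(y)$. Using the extension of $\partial_n$ to the separable extension $L_{n+1}$, we obtain
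\begin{equation}\label{eq:dh}
\partial_nh_n=D_n\sum_{k\le n}g_k^{p^{n-k}-1}\partial_0g_k+\sum_{k<n}y_k^{p^{n-k}-1}\partial_ny_k.
\end{equation}

We may and do assume that each $g_k$ is reduced or has $v(g_k)\ge0$. Indeed, we can change $g_k$ by any $e^p-e$ without changing the earlier components. Among the finitely many terms of negative valuation, we can therefore delete the constant one and repeatedly replace $cx^{pa}$ by $c^{1/p}x^a$.

For discretely valued fields, the following formula goes back to Schmid \cite{Sch37}; see also \cite{Tho05}.

\begin{prop}\label{prop:schmid}
We have $U_n=M_n:=\max_{k\le n}\bigl(-p^{n-k}v(g_k)\bigr)$ for all $n\ge0$.
\end{prop}

\begin{proof}
Since $L_1/L_0$ is ramified, $M_0>0$. On Witt vectors of length $n+1$, the function $a\mapsto\min_kp^{-k}v(a_k)$ satisfies the ultrametric inequality and is multiplied by $p$ under $\Fr$. Applying it to $\Fr(y)-y=g$ gives
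\begin{equation}\label{eq:ybound}
v(y_n)\ge-M_n/p,\qquad v(h_n)\ge-M_n.
\end{equation}

We prove by induction that $U_n=M_n$ and $v(\rho_n)=(p-1)j_n$. Put $m=M_n-v(D_n)$. For $n\ge1$, the inductive hypothesis gives
\[
v(D_n)=U_{n-1}-j_{n-1}<M_{n-1}\le M_n/p,
\]
while $D_0=1$. In both cases $m>M_n/p$.

If $v(g_k)<0$, the $k$-th term of the first sum in \eqref{eq:dh} has valuation $p^{n-k}v(g_k)$, which lies in $p^{n-k}\Gamma_0\setminus p^{n-k+1}\Gamma_0$. These valuations are distinct, and the other terms have non-negative valuation. So the first sum has valuation $-M_n$. By \eqref{eq:ybound}, the second sum has valuation at least $-M_n/p$. Hence $v(\partial_nh_n)=-m$.

Write $h_n=h^*+e^p$ in $L_n$, where $h^*$ collects the terms with exponent prime to $p$. Then $v(h^*)=-m$ and $v(e)\ge-M_n/p>-m$. Thus $y'=y_n-e$ satisfies
\[
y'^p-y'=h^*+e,
\]
and the right-hand side is reduced of valuation $-m$. It follows that $v(y')=-m/p$ lies outside $\Gamma_n=p\Gamma_{n+1}$, so $y'$ is reduced in $L_{n+1}$. Expanding $y'$ in $x_{n+1}$, we find $v(\gamma^{p^n}y'-y')=v(y')+j_n$. As $\gamma^{p^n}y'-y'\in\Fp^\times$, this gives $pj_n=m$, that is, $U_n=M_n$. Finally, $\partial_{n+1}y'=-\rho_n\partial_n(h^*+e)$ gives $v(\rho_n)=m-m/p=(p-1)j_n$.
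\end{proof}

\begin{corollary}\label{cor:schmid}
We have $U_0\in\Gamma_0\setminus p\Gamma_0$. For $n\ge1$, we have $U_n\in\Gamma_0$ and $U_n\ge pU_{n-1}$, with equality if and only if $U_n\in p\Gamma_0$.
\end{corollary}

\begin{proof}
This follows from $M_0=-v(g_0)$ and $M_n=\max(pM_{n-1},-v(g_n))$.
\end{proof}

\section{Construction of integral parameters in $\Zp$-extensions}\label{sec:construction}

Fix a root of unity $\lambda\in K$ of order $q$.

\begin{definition}
Let $(u_n)_{n\ge0}$ be a sequence of positive multiples of $q$, and put $u_{-1}=0$. An index $n\ge0$ is \emph{exceptional} if $u_n>pu_{n-1}$. The sequence is \emph{admissible} if $u_n\ge pu_{n-1}$ for all $n$ and $p\nmid u_n$ for all exceptional $n$.
\end{definition}

Fix an admissible sequence, define $i_n$ by the last two formulae of \eqref{eq:iu}, and put $i_{-1}=0$. Let $R_n=\cO^{1/p^n}\subset C$ and $F_0=C((x_0))$. Choose polynomials $P_n\in R_n[x_0^q]$ with non-zero constant term, such that $P_n=1$ unless $n$ is exceptional. Put $G_{-1}=1$ and
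\[
G_n=x_0^{u_n-pu_{n-1}}P_n^{\,p}G_{n-1}^{\,p},\qquad
g_n=\begin{cases}1/G_n&\text{if $n$ is exceptional,}\\0&\text{otherwise.}\end{cases}
\]
Then $G_n$ is $x_0^{u_n}$ times a polynomial in $x_0^p$ with non-zero constant term. The equation $\Fr(y)-y=g$ defines a totally ramified $\Zp$-extension $F_\infty=\bigcup F_n$ of $F_0$. By Proposition \ref{prop:schmid}, its upper ramification numbers are the $u_n$. We keep the notation $h_n,\partial_n,\rho_n,D_n$ of Section \ref{sec:ASW}.

Given a uniformizer $x_n$ of $F_n$, put $A_n=R_n[[x_n]]$. This ring is integrally closed, because a valuation ring of rank one is completely integrally closed and this property passes to power series rings \cite[Ch.~V, \S1, no.~4]{Bou}. We write $a\sim b$ if $a/b$ is a unit of the ring $A_n$ under consideration. Let $\cP_n$ be the set of non-zero $a\in A_n$ such that $a\sim x_n^iH$ for some $i\ge0$ and $H\in R_n[[x_n^p]]$. It is closed under products, and under those quotients that lie in $A_n$.

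\begin{prop}\label{prop:parameters}
Put $J_{-1}=1$. For each $n\ge0$, there are a uniformizer $x_{n+1}$ of $F_{n+1}$ and an element $J_n\in\cP_{n+1}\cap x_{n+1}A_{n+1}$, depending only on $P_0,\dots,P_n$, such that:
\begin{enumerate}[label=(\roman*)]
\item $x_n/x_{n+1}^p-1$ lies in $A_{n+1}$ and is divisible by both $x_{n+1}$ and $P_nJ_{n-1}$;
\item $J_n^p\sim G_nJ_{n-1}/G_{n-1}$, and $P_nJ_{n-1}$ divides $J_n$;
\item $y_n\in\Frac(A_{n+1})$, $\ \rho_n\sim J_n^{p-1}$ and $\partial_{n+1}y_n\sim J_n^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the assertions hold for all smaller indices. By (i), the rings $A_k$ and the sets $\cP_k$ increase with $k\le n$. By (ii) and (iii), $D_k\sim G_{k-1}/J_{k-1}$ for $k\le n$. Hence $G_k\sim J_k^pD_k$, and $J_k^p$ divides $G_k$, for $k<n$. Put
\[
B=G_n/D_n\sim G_nJ_{n-1}/G_{n-1}.
\]
Then $B\in\cP_n$, and $B$ divides $G_n$. Since $(P_nG_{n-1})^p$ divides $G_n$, both $B$ and $B^p/G_n$ are divisible by $(P_nJ_{n-1})^p$ in $A_n$.

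We first show that
\begin{equation}\label{eq:hbound}
G_nh_n\in A_n,\qquad \partial_nh_n\sim B^{-1}.
\end{equation}
Let $T$ be the $p^{n+1}$-th root of $G_n$, and consider $Y=[T]y$ in Witt vectors of length $n+1$. We have $\Fr(Y)-[T^{p-1}]Y=[T^p]g$. The components of the right-hand side are integral over $A_n$, because $G_k^{p^{n-k}}$ divides $G_n$. So the components of $Y$ are successively integral over $A_n$. In particular, $Y_n=G_n^{1/p}y_n$ and $G_nh_n$ are integral. As $h_n\in\Frac(A_n)$, the first assertion follows.

For $k<n$, the same argument shows that $G_k^{1/p}y_k$ is integral. So is $G_k^{1/p}\partial_ny_k$, by (iii) and because $J_k^p$ divides $G_k$. The second sum in \eqref{eq:dh} therefore lies in $G_{n-1}^{-1}A_n$. This is contained in $x_nB^{-1}A_n$ if $n\ge1$, and the sum is empty if $n=0$. The first sum is $-\sum u_kG_k^{-p^{n-k}}$, taken over the exceptional $k\le n$. The largest such $k$ contributes $-u_k/G_n$ with $p\nmid u_k$, and the others contribute elements of $x_0G_n^{-1}A_n$. This proves \eqref{eq:hbound}.

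Next we simplify the equation of $F_{n+1}/F_n$. Write $x=x_n$ and $B\sim x^iS^p$, with $i\ge1$, $S\in R_{n+1}[[x]]$ and $S(0)\ne0$. Since $\partial_nh_n$ has order $-i$, we have $p\nmid i$. Separating the exponents prime to $p$ from the others in $S^ph_n$, we deduce from \eqref{eq:hbound} that
\[
h_n=\frac{V}{x^iS^p}+e^p,\qquad V\in A_n^\times,\quad e\in F_n,\quad G_ne^p\in A_n.
\]
Put $\varepsilon=ex^iS^p/V$. Then $\varepsilon^p\in B^pG_n^{-1}A_n$, so $\varepsilon\in P_nJ_{n-1}R_{n+1}[[x]]$. In particular $\varepsilon(0)=0$ if $n\ge1$, and $\varepsilon=e=0$ if $n=0$. The generator $w=S(y_n-e)$ of $F_{n+1}/F_n$ satisfies
\begin{equation}\label{eq:w}
w^p-S^{p-1}w=V(1+\varepsilon)x^{-i}.
\end{equation}

We now solve \eqref{eq:w} in terms of a new variable $s$. Let $\widetilde V$ be the series whose coefficients are the $p$-th roots of those of $V$, and let
\[
\Theta(X)=X\bigl(V(0)/V(X)\bigr)^{1/i}\in X+X^2R_n[[X]].
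\]
Successive $s$-adic approximation gives a unique $\xi\in s^p+s^{p+1}R_{n+1}[[s]]$ such that
\begin{equation}\label{eq:xi}
\Theta(\xi)=\Theta(s^p)\left(\frac{1+\varepsilon(\xi)}{1-J^{p-1}}\right)^{1/i},\qquad\text{where } J=\frac{s^iS(\xi)}{\widetilde V(s)}.
\end{equation}
Then $x=\xi$ and $w=\widetilde V(s)s^{-i}$ solve \eqref{eq:w}, as both sides become $V(0)\Theta(s^p)^{-i}(1-J^{p-1})$. Since $C((s))$ has degree $p$ over $C((\xi))$, this identifies $F_{n+1}$ with $C((s))$. We take $x_{n+1}=s$ and $J_n=J$.

It remains to check the listed properties. We have $J^p\sim B$, which is divisible by $(P_nJ_{n-1})^p$. As $A_{n+1}$ is integrally closed, (ii) follows. By \eqref{eq:xi}, the element $\xi/s^p-1$ lies in the ideal $(\varepsilon,J)$, which gives (i). Put $\Theta_1=\Theta\cdot(1+\varepsilon)^{-1/i}$, and let $\xi_1\in R_{n+1}[[s^p]]$ be the solution of $\Theta_1(\xi_1)=\Theta(s^p)$. By \eqref{eq:xi}, $\xi\equiv\xi_1$ modulo $sS(\xi)$. Hence $S(\xi)\sim S(\xi_1)$, and $J\in\cP_{n+1}$.

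Finally, $y_n=e+1/J$ lies in $\Frac(A_{n+1})$. Applying $\partial_{n+1}$ to \eqref{eq:w} gives
\[
\rho_n\Bigl(\partial_n\bigl(V(1+\varepsilon)x^{-i}\bigr)-S^{p-2}w\,\partial_nS\Bigr)=-S^{p-1}\partial_{n+1}w.
\]
The bracket is $\sim x^{-i}$, and $\partial_{n+1}w\sim s^{-i}$. Thus $\rho_n\sim J^{p-1}$, and $\partial_{n+1}y_n=-\rho_n\partial_nh_n\sim J^{-1}$.
\end{proof}

As $g$ is defined over $C((x_0^q))$ and $p\nmid q$, there is an automorphism $\gamma$ of $F_\infty$ over this field with $\gamma x_0=\lambda x_0$ and $\gamma y=y+1$. The element $\gamma^q$ is a topological generator of $\Gal(F_\infty/F_0)$.

\begin{lemma}\label{lem:stable}
We have $\gamma(A_n)=A_n$ for all $n$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. If it holds for $n$, then $\gamma$ preserves $A'=R_{n+1}[[x_n]]$. The ring $A_{n+1}$ is free of rank $p$ over $A'$, so it is the integral closure of $A'$ in $\Frac(A')(y_n)$. This field is stable under $\gamma$, because $\gamma y_n-y_n\in\Fp[y_0,\dots,y_{n-1}]$.
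\end{proof}

Put $z_n=x_n^{p^n}$. By Lemma \ref{lem:stable}, $\gamma z_n=\sigma_n(z_n)$ for some $\sigma_n\in\cO[[z]]$. Let $\DD_n$ be the set of maps $A_n\to\cO_C$ given by evaluating $x_n$ at a point of $\fm_C$. We identify $\DD_n$ with $\fm_C$ by the value of $z_n$, so that $\gamma$ acts on $\DD_n$ by $\sigma_n$. The restriction maps $\DD_{n+1}\to\DD_n$ are equivariant. By Weierstrass preparation, they are surjective with finite fibres.

\begin{theorem}\label{thm:construction}
There is a parabolic series $f\in\cO[[z]]$ with multiplier $\lambda$ and upper ramification numbers $(u_n)$. If there are infinitely many exceptional indices and $Z\subset\fm_C$ is a countable set of points algebraic over $K$, then $f$ can be chosen so that every point of $Z$ is periodic.
\end{theorem}

\begin{proof}
Let $\ord$ be the valuation of $F_\infty$ with $\ord(x_0)=1$. Proposition \ref{prop:parameters}(ii) gives $p^{n+1}\ord(J_n)=i_n$ by induction. By part (i), $\ord(z_n-z_{n+1})\ge1+i_{n-1}$. Applying $\gamma$, we obtain
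\[
\sigma_{n+1}\equiv\sigma_n\pmod{z^{1+i_{n-1}}}.
\]
Let $f\in\cO[[z]]$ be the $z$-adic limit of the $\sigma_n$. Since $\ord(z_n/x_0-1)>0$, its multiplier is $\lambda$. For $m>n$, the series $\sigma_m^{qp^n}(z)-z$ has order $i_n+1$, by the definition of the ramification numbers of $F_\infty/F_0$ (see Appendix \ref{app}). The same is then true of $f^{qp^n}(z)-z$, which proves the first assertion.

For the second, assign distinct exceptional indices to the non-zero points of $Z$. Let $b$ be the point assigned to $n$, and suppose that $P_0,\dots,P_{n-1}$ have been chosen. Regard $b$ as a point of $\DD_n$. The value of $x_0^q$ at $b$ is non-zero and algebraic over the complete field $K^{1/p^n}$. Let $P_n$ be its minimal polynomial over that field, evaluated at $x_0^q$.

For $m\ge n$, let $Z_m\subset\DD_m$ be the zero set of $P_n$. It is finite and stable under $\gamma$, and $b\in Z_n$. By Proposition \ref{prop:parameters}(ii), $P_n$ divides $P_mJ_{m-1}$. So part (i) shows that $z_m=z_{m+1}$ on $Z_{m+1}$. In other words, the surjection $Z_{m+1}\to Z_m$ is the identity in our coordinates. Hence $\sigma_m=\sigma_n$ on $Z_n$ for all $m\ge n$. It follows that $f$ permutes the finite set $Z_n$, and $b$ is periodic.
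\end{proof}

\section{Approximation by series of finite order}\label{sec:approx}

Let $f$ be a parabolic series and put $\varphi=f^q$. The maps $f$ and $\varphi$ have the same periodic points in $\fm_C$, and their periods under $\varphi$ are powers of $p$ \cite[Lemma 2.1]{LRL16a}. Apply Theorem \ref{thm:win} to $\varphi$ over the perfect field $C$. We fix the resulting extension $F_\infty/F_0$, generator $\gamma$ and norm-compatible uniformizers $x_n$.

\begin{lemma}\label{lem:types}
If $F_0$ has characteristic zero, then Hypothesis \ref{hyp} holds and $i_{n+1}-pi_n$ is constant for $n\gg0$. If $F_0$ has characteristic $p$, then $(u_n)$ is admissible and $i_n\ge(p-1)p^{2n-1}$ for $n\ge1$.
\end{lemma}

\begin{proof}
In the first case, Theorem \ref{thm:wyman} gives $u_n-u_{n-1}=e_0$ and $i_n-i_{n-1}=e_0p^n$ for $n\gg0$. Both assertions follow.

In the second case, Corollary \ref{cor:schmid} gives all the conditions for admissibility except $q\mid u_n$. Comparing the coefficients of $z^{i_n+1}$ in $f\circ\varphi^{p^n}=\varphi^{p^n}\circ f$ gives $\lambda^{i_n}=1$. So $q$ divides each $i_n$, and hence each $u_n$. Finally, $i_n\ge p^n(u_n-u_{n-1})\ge p^n(p-1)p^{n-1}$.
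\end{proof}

For the rest of this section, assume that $F_0$ has characteristic $p$. Then $F_n=C((x_n))$, and we put $A_n=\cO_C[[x_n]]$.

\begin{prop}\label{prop:integral}
For all $n$, we have $\gamma x_n\in x_n+x_n^2A_n$ and $x_n\in x_{n+1}^p(1+x_{n+1}A_{n+1})$.
\end{prop}

\begin{proof}
Let $m>n$ be large and put $N=p^{m-n}$. By Theorem \ref{thm:norms}, each conjugate of $x_m$ is congruent modulo $x_m^{r_m}$ to an element of $x_m+x_m^2A_m$. Both $x_n$ and $\gamma x_n$ are products of $N$ such conjugates. So $x_n/x_m^N$ and $\gamma x_n/x_m^N$ are congruent modulo $x_m^{r_m-1}$ to elements of $1+x_mA_m$.

Write $\gamma x_n=\sum_{j\ge1}a_jx_n^j$ and compare the coefficients of $x_m^{jN}$. We find $a_1=1$ and, by induction on $j$, that $a_j\in\cO_C$ whenever $(j-1)N<r_m-1$. Lemma \ref{lem:types} shows that $r_m/p^m\to\infty$, so this covers every $j$. The second assertion follows, since $x_n$ is the norm of $x_{n+1}$.
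\end{proof}

We may now define $z_n=x_n^{p^n}$, the series $\sigma_n\in\cO_C[[z]]$ and the discs $\DD_n$ as in Section \ref{sec:construction}. The series $\sigma_n$ has order $p^n$ under composition. By Theorem \ref{thm:norms},
\begin{equation}\label{eq:approx}
\sigma_n\equiv\varphi\pmod{z^{r_n}}.
\end{equation}
At every point of $\DD_n$, the functions $z_n$ and $x_0$ have the same valuation.

\begin{lemma}\label{lem:hurwitz}
Every fixed point $b\in\fm_C$ of $\varphi^{p^n}$ is the limit, as $m\to\infty$, of fixed points $b_m$ of $\sigma_m^{p^n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:approx} and the integrality of the coefficients, $\sigma_m^{p^n}(z)-z$ tends to the non-zero series $\varphi^{p^n}(z)-z$ uniformly on each closed disc of radius less than $1$ about $b$. For large $m$, the two series have the same Weierstrass degree on that disc, and hence the same number of zeros in it.
\end{proof}

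\begin{corollary}\label{cor:parabolic}
Every periodic point of $f$ in $\fm_C$ is parabolic.
\end{corollary}

\begin{proof}
Take $b$ and $b_m$ as in Lemma \ref{lem:hurwitz}. The derivative of $\sigma_m^{p^n}$ at $b_m$ is a root of unity of $p$-power order in $C$, so it equals $1$. Passing to the limit gives $(\varphi^{p^n})'(b)=1$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:proofA}

We keep the notation of Section \ref{sec:approx} and treat the two possible characteristics of $F_0$ in turn.

\subsection{Calculating leading coefficients of iterates}
The relation between consecutive ramification numbers that appears in the next lemma is due to Keating \cite{Kea92} and Laubie--Sa\"ine \cite{LS98}. We need to keep track of leading coefficients as well. Let $\Delta_n=\varphi^{p^n}(z)-z$, and let $\delta_n$ be its first non-zero coefficient.

\begin{lemma}\label{lem:leading}
Put $c=i_{n+1}-pi_n$. If $2c<i_n$, then $i_{n+2}=pi_{n+1}+c$ and
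\[
\delta_{n+2}/\delta_{n+1}=(\delta_{n+1}/\delta_n)^p.
\]
\end{lemma}

\begin{proof}
Write $i=i_n$ and $i'=i_{n+1}$. Consider the operators $N_k(h)=h\circ\varphi^{p^k}-h$ and $\theta=\Delta_n\,d/dz$ on $C[[z]]$. We have $N_k^p=N_{k+1}$. Both $N_n$ and $\theta$ raise the order by at least $i$, and their difference raises it by at least $2i$. Hence $c\ge0$ and
\[
\Delta_{n+1}\equiv\theta^p(z)\pmod{z^{(p+1)i+1}}.
\]
As $\theta^p$ is a derivation, $\theta^p=a\theta$ for some $a\in C[[z]]$. Since $\theta$ commutes with $\theta^p$, we have $\theta(a)=0$. Because $c<i$, the series $a$ has order $i'-i$ and leading coefficient $\delta_{n+1}/\delta_n$.

Both $N_{n+1}$ and $a\theta$ raise the order by at least $i'$. By the congruence above, their difference raises it by at least $i'+i-c$. Therefore
\[
\Delta_{n+2}\equiv(a\theta)^p(z)=a^{p+1}\Delta_n\pmod{z^{pi'+i-c+1}}.
\]
The series $a^{p+1}\Delta_n$ has order $pi'+c+1$. As $c<i-c$, the lemma follows.
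\end{proof}

\begin{prop}\label{prop:char0}
If $F_0$ has characteristic zero, then $0$ is isolated.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:types} and \ref{lem:leading}, the number $p^{-n}v(\delta_n/\delta_{n-1})$ is constant for $n\gg0$. We conclude as in \cite[Lemma 2.4]{LRL16b}. Let $b\in\fm_C$ have exact period $p^n>1$ under $\varphi$. Its $p^n$ iterates have valuation $v(b)$ and are zeros of $\Delta_n/\Delta_{n-1}\in\cO[[z]]$. Dividing by the corresponding linear factors gives $p^nv(b)\le v(\delta_n/\delta_{n-1})$. Similarly, $v(b)\le v(\delta_0)$ if $b\neq0$ is fixed. So the valuations of the non-zero periodic points are bounded.
\end{proof}

\subsection{Variation of the conductor with the radius}
Suppose now that $F_0$ has characteristic $p$ and that $v(C^\times)$ is countable. By Proposition \ref{prop:integral}, we can write
\begin{equation}\label{eq:Psi}
\Psi_n:=\frac{\gamma^{p^n}x_{n+1}}{x_{n+1}}-1=\sum_{a\ge i_n}c_{n,a}x_{n+1}^a,\qquad c_{n,a}\in\cO_C,\quad c_{n,i_n}\ne0.
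\end{equation}

\begin{definition}
For $r>0$, put
\[
j_n(r)=\min_a\left(v(c_{n,a})+\frac{ar}{p^{n+1}}\right),\qquad U_n(r)=pj_n(r)+(p-1)\sum_{k<n}j_k(r).
\]
\end{definition}

These functions are continuous, concave and piecewise affine. By the theory of Newton polygons, $j_n$ changes slope at $r$ if and only if $\Psi_n$ has a zero in $\DD_{n+1}$ at which $v(x_0)=r$. For large $r$, the minimum is attained at $a=i_n$, and \eqref{eq:iu} gives
\begin{equation}\label{eq:large}
U_n(r)\in v(C^\times)+u_nr.
\end{equation}

\begin{lemma}\label{lem:conductor}
Let $n\ge1$. Then $U_n(r)\ge pU_{n-1}(r)$ for all $r>0$. If $u_n=pu_{n-1}$, equality holds for $r\gg0$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $r\notin v(C^\times)$. Let $L_k$ be the Laurent field over $(C,v)$ with parameter $x_k$ of valuation $r/p^k$. It is the completion of $\Frac(A_k)$. By Proposition \ref{prop:integral}, the inclusions $A_k\subset A_{k+1}$ and the action of $\gamma$ are isometric, so they extend to the fields $L_k$. Since $A_{k+1}$ is free of rank $p$ over $A_k$ and the value groups have index $p$, we have $[L_{k+1}:L_k]=p$. As $\gamma$ fixes $L_0$ and has order $p^k$ on $L_k$, these fields are the layers of a $\Zp$-extension.

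The invariants \eqref{eq:jU} of this tower are $j_n(r)$ and $U_n(r)$. The inequality now follows from Corollary \ref{cor:schmid}. If $u_n=pu_{n-1}$ and $r$ is large, then $U_n(r)\in p\Gamma_0$ by \eqref{eq:large}, and the same corollary gives equality.
\end{proof}

\begin{prop}\label{prop:charp}
Under the assumptions of this subsection, Hypothesis \ref{hyp} implies that $0$ is isolated.
\end{prop}

\begin{proof}
By Lemma \ref{lem:types}, there is an $N$ such that $u_n=pu_{n-1}$ for all $n>N$. Choose $r^*>0$ so that $j_0,\dots,j_N$ are affine on $I=(r^*,\infty)$. We claim that every $j_n$ is affine on $I$.

Let $n>N$ and suppose that the claim holds for smaller indices. Then $U_n-pU_{n-1}$ is the sum of $pj_n$ and an affine function on $I$, so it is concave there. By Lemma \ref{lem:conductor}, it vanishes for large $r$, and concavity forces it to be non-positive on $I$. By the same lemma, it is non-negative. So it vanishes on $I$, and the claim follows.

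Thus no $\Psi_n$ has a zero at which $v(x_0)\in I$. Let $m>n$. A non-zero fixed point of $\sigma_m^{p^n}$ is a point of $\DD_m$ fixed by $\gamma^{p^n}$. Its image in $\DD_{n+1}$ is also fixed, and is therefore a zero of $\Psi_n$. Hence $\sigma_m^{p^n}$ has no fixed point with valuation in $I$. By Lemma \ref{lem:hurwitz}, neither has $\varphi^{p^n}$. As $n$ is arbitrary, every non-zero periodic point of $f$ has valuation at most $r^*$.
\end{proof}

\subsection{Final steps of the proof of Theorem \ref{thmA}}
For (i), we may replace $K$ by the closed subfield generated by the coefficients of $f$ and an element of non-zero valuation. This does not change the periodic points in the open unit disc, which are algebraic over that subfield by Weierstrass preparation. Then $v(C^\times)$ is countable, and (i) follows from Propositions \ref{prop:char0} and \ref{prop:charp}.

If $0$ is not isolated, then $F_0$ has characteristic $p$ by Proposition \ref{prop:char0}. So (ii) follows from Corollary \ref{cor:parabolic}.

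If Hypothesis \ref{hyp} fails, Lemma \ref{lem:types} shows that $(u_n)$ is admissible with infinitely many exceptional indices. Choose $t\in K^\times$ with $v(t)>0$. Theorem \ref{thm:construction} with $Z=\{t,t^2,t^3,\dots\}$ gives (iii). \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:proofB}

In view of Theorem \ref{thmA}(ii), we need to show that there are finitely many parabolic points. We use nested discs as in Kiwi \cite{Kiw06}, and the product formula for discriminants as in Benedetto \cite{Ben07}. The estimate in Lemma \ref{lem:energy} is a finite form of the energy minimization principle \cite{BR10}. For the mapping properties of polynomials on discs, see \cite[Chapter 3]{Ben19}.

\subsection{Parabolic points at a place of bad reduction}
Let $(\Omega,|\cdot|)$ be a complete algebraically closed ultrametric field of characteristic $p$. Let $f\in\Omega[z]$ satisfy the assumptions of Theorem \ref{thmB}. Suppose that $f$ is monic, that $f(0)=0$ and $f'\ne0$, and that some coefficient of $f$ is not integral. The largest absolute value $R$ of a root of $f$ then exceeds $1$.

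Let $B^0=\{|z|\le R\}$. Since $|f(z)|=|z|^d$ outside $B^0$, the sets $f^{-m}(B^0)$ decrease and contain all periodic points. Each is a finite disjoint union of closed discs, which we call the discs of \emph{level} $m$. The map $f$ sends a disc of level $m+1$ onto a disc of level $m$.

There are at least two discs of level one. Indeed, $f(B^0)\not\subset B^0$, and no smaller disc contains both $0$ and a root of absolute value $R$. Consequently, each disc of level $m$ contains at least two discs of level $m+1$, and these have strictly smaller radius.

\begin{lemma}\label{lem:empty}
Some disc $B'$, of some level $m_0\ge1$, contains no parabolic periodic point.
\end{lemma}

\begin{proof}
If a polynomial has degree $e$ on a closed disc and $2\le e<p$, the Newton polygon of its derivative shows that it has a critical point there. On a disc of positive level, $f$ has degree at most $d-1$. Under either assumption of Theorem \ref{thmB}, it follows that $f$ is injective on every disc of positive level that contains no critical point.

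Call a decreasing sequence of discs, one of each level, a \emph{nest}. The map $f$ acts on nests. Let $b$ be a parabolic point of period $\ell$, with nest $(B^m(b))_m$. Suppose that for some $m\ge1$ none of the discs $B^m(f^j(b))$ contains a critical point. Then $f^\ell$ maps $B^{m+\ell}(b)$ bijectively onto the larger disc $B^m(b)$. This gives $|(f^\ell)'(b)|>1$, which is false.

As there are finitely many critical points, the cycle of the nest of $b$ must contain the nest of a critical point. So all parabolic points lie in finitely many nests. The lemma follows, because there are at least $2^m$ discs of level $m$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $N$ is large enough, any $N$ distinct parabolic periodic points $b_1,\dots,b_N$ of $f$ satisfy $\prod_{k\ne l}|b_k-b_l|<1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the radius of $B'$, and let $\rho'$ be its distance from the other discs of level $m_0$. Then $\rho<\rho'\le R$. Fix $m\ge m_0$ so large that
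\[
\eta:=d^{-2m_0}\log(\rho'/\rho)-d^{-m}\log R>0.
\]
Let $B_1,\dots,B_s$ be the discs of level $m$, and put $\kappa_{ij}=\log\diam(B_i\cup B_j)$. Let $\mu_i$ be the proportion of the zeros of $f^m$, counted with multiplicity, that lie in $B_i$. Let $\nu_i$ be the proportion of the points $b_k$ that lie in $B_i$, and put $w_i=\nu_i-\mu_i$.

The polynomial $f^m$ is monic and has supremum norm $R$ on $B_i$. So $\sum_j\kappa_{ij}\mu_j=d^{-m}\log R$ for every $i$. As $\sum w_i=0$, we obtain
\begin{align*}
\sum_{i,j}\kappa_{ij}\nu_i\nu_j&=d^{-m}\log R+\sum_{i,j}\kappa_{ij}w_iw_j\\
&=d^{-m}\log R-\int_0^R\sum_{B}\Bigl(\sum_{B_i\subset B}w_i\Bigr)^2\frac{dt}{t},
\end{align*}
where $B$ runs over the closed discs of radius $t$. For $\rho\le t<\rho'$, the disc $B$ containing $B'$ contains exactly those $B_i$ that lie in $B'$. The corresponding $\nu_i$ vanish, and the corresponding $\mu_i$ have sum at least $d^{-m_0}$. Hence $\sum\kappa_{ij}\nu_i\nu_j\le-\eta$. Therefore
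\[
\sum_{k\ne l}\log|b_k-b_l|\le-\eta N^2+N\max_i|\kappa_{ii}|,
\]
which is negative for large $N$.
\end{proof}

\subsection{Final steps of the proof of Theorem \ref{thmB}}

\begin{prop}\label{prop:finite}
Let $f$ be as in Theorem \ref{thmB}. If $f$ has infinitely many parabolic periodic points, then it is affinely conjugate over $C$ to a polynomial over $\overline{\mathbb F}_p$.
\end{prop}

\begin{proof}
We have $f'\ne0$. After conjugation, $f$ is monic and $f(0)=0$. Suppose that a coefficient $t$ of $f$ is transcendental over $\Fp$. Extending $t$ to a transcendence basis of $C$, we find an algebraically closed subfield $k_0$ of $C$ such that $t\notin k_0$ and $C$ is algebraic over $k_0(t)$. Let $E$ be the finite extension of $k_0(t)$ generated by the coefficients of $f$. The set $\Sigma$ of places of $E/k_0$ at which some coefficient has a pole is finite and non-empty.

Take $N$ so large that Lemma \ref{lem:energy} applies over the completed algebraic closure of $E$ at each place in $\Sigma$. Let $b_1,\dots,b_N$ be distinct parabolic points, and put
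\[
E'=E(b_1,\dots,b_N),\qquad \beta=\prod_{k\ne l}(b_k-b_l)\in E'^\times.
\]
Then $\beta$ vanishes at every place of $E'$ above $\Sigma$. At all other places the $b_k$ are integral, being roots of monic polynomials $f^n(z)-z$ with integral coefficients. So $\beta$ has a zero and no pole, which is impossible.
\end{proof}

Suppose that $f$ has a parabolic periodic point that is not isolated. After translating and rescaling over $C$, a suitable iterate of $f$ becomes a parabolic series at this point. By Theorem \ref{thmA}(ii), $f$ has infinitely many parabolic periodic points. By Proposition \ref{prop:finite}, we may assume that $f\in\overline{\mathbb F}_p[z]$. Its periodic points then lie in $\overline{\mathbb F}_p$, which is a discrete subset of $C$. This contradiction proves Theorem \ref{thmB}. \qed

\appendix
\section{Fields of norms of $\Zp$-extensions}\label{app}

Let $F_0$ be a complete discretely valued field with perfect residue field $\mathbf k$ of characteristic $p$. Let $F_\infty=\bigcup F_n$ be a totally ramified $\Zp$-extension of $F_0$ with topological generator $\gamma$. If $x_m$ is a uniformizer of $F_m$ and $m>n$, the integer
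\[
i_n=\ord_{F_m}\bigl(\gamma^{p^n}x_m/x_m-1\bigr)
\]
does not depend on $m$, $x_m$ or $\gamma$ \cite[Chapter IV]{Ser79}. These are the lower ramification numbers of the extension. The upper ones are obtained from them as in \eqref{eq:iu}.

\begin{theorem}[Fontaine--Wintenberger]\label{thm:norms}
The inverse limit of the $F_n$ under the norm maps is a field $\mathbf k((z))$, where $z=(x_n)_n$ is a norm-compatible system of uniformizers. Put $r_n=\lceil(p-1)i_n/p\rceil$. The projection to $F_n$ induces a $\gamma$-equivariant ring isomorphism
\[
\mathbf k[[z]]/(z^{r_n})\longrightarrow\cO_{F_n}/(x_n^{r_n}),
\]
which sends $z$ to $x_n$ and $a\in\mathbf k$ to the Teichm\"uller representative of $a^{1/p^n}$.
\end{theorem}

\begin{proof}
See \cite[\S\S2.1--2.3 and \S3.1]{Win83}.
\end{proof}

\begin{theorem}[Wintenberger]\label{thm:win}
Let $\mathbf k$ be a perfect field of characteristic $p$, and let $\varphi\in z+z^2\mathbf k[[z]]$ have infinite order. There are $F_\infty/F_0$, $\gamma$ and $z=(x_n)_n$ as above, with $F_0$ of characteristic $0$ or $p$, such that $\gamma z=\varphi(z)$. The ramification numbers of $\varphi$ are those of $F_\infty/F_0$.
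\end{theorem}

\begin{proof}
The first assertion is the main theorem of \cite{Win04}. The second follows from Theorem \ref{thm:norms}, since $r_m\to\infty$.
\end{proof}

\begin{theorem}\label{thm:wyman}
If $F_0$ has characteristic zero and absolute ramification index $e_0$, then $u_{n+1}=u_n+e_0$ for $n\gg0$.
\end{theorem}

\begin{proof}
See \cite[\S3.1]{Tat67} or \cite{Wym69}.
\end{proof}

\end{document}
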